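# Chaotic Switching With Prescribed Itineraries In Pendula Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ebrahimzadeh, Schiek and Maistrenko found numerically that three globally coupled pendula with repulsive coupling switch chaotically between chimera states. We prove that chaotic switching occurs in this model for every $N\ge3$ and every splitting into two unequal clusters, and that the order of the visited chimera replicas is arbitrary. Three scenarios are established: 1) heteroclinic switching, with freely chosen long dwell times, between chimeras that attract inside their manifolds and are transversally unstable, 2) a homoclinic tangle, in which the chimeras are themselves chaotic and belong to one hyperbolic set, and 3) the continuation of this tangle, for weak gravity, to all repulsive phase-shifts outside a discrete set. The first two hold for arbitrary inertia, damping and positive gravity, at strong coupling and near an explicit curve.

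> In a chimera state, identical oscillators split into groups with different mean frequencies. Relabeling the oscillators gives replicas of the state, and simulations show trajectories that jump irregularly between them. We build such trajectories from elementary events, in which one group of pendula slips by a full turn relative to the others. An energy balance controls the timing of the slips and allows any sequence of replicas to be followed.

## I. Introduction

A weak chimera is an invariant set on which some, but not all, oscillators share a mean frequency [1]. With inertia, three identical oscillators suffice [2]. Switching between chimeras has been observed in several models [2–5]. For three pendula, Ebrahimzadeh, Schiek and Maistrenko [6] attributed it to riddling, blowout and laminar-turbulent scenarios, on the basis of simulations.

The closest analytical results concern other systems. Bick [7] proved that heteroclinic cycles of chimeras exist in phase oscillator networks with at least six units and nonpairwise coupling. He asked whether arbitrary itineraries, and cycles between chaotic chimeras, are possible. Ashwin and Bick [8] studied three rotators without gravity. They continued numerically the homoclinic loops to the synchronous state and coded trajectories by phase slips. Symmetric homoclinic loops are known to generate subshifts [9,10], although the threefold subshift in [9] forbids repeating a loop and so has no laminar phases. We know of no earlier proof of chaotic switching in the model of [6].

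Here we give one for all $N\ge3$, and answer both of Bick's questions in the setting of pendula. Several tools are borrowed. The two-cluster reduction and its Tricomi threshold are known [11,12]. Chains of loops at a fixed energy of a Hamiltonian system go back to Turaev and Shilnikov [13], with equal eigenvalues treated in [14]. Solutions with controlled jumps are Lin's idea [15], and steering a slow variable by a symbolic code appears in [16]. Our task is to close an infinite chain in a dissipative network, where each switch costs energy that the laminar phases must restore.

Section II introduces the model and the slips. Sections III–V state and prove the three scenarios, and Sec. VI discusses their scope. Auxiliary proofs are in the appendices.

## II. The Model and Its Dynamics

The network is

$$m\ddot\phi_i+\varepsilon\dot\phi_i+r\sin\phi_i=w+\frac\mu N\sum_{l=1}^N\sin(\phi_l-\phi_i-\alpha).\tag{1}$$

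As in [6], we take $w=0$ and repulsive coupling, $\pi/2<\alpha<\pi$. The parameters $m,\varepsilon>0$ and $r\ge0$ are arbitrary. In the time unit $\sqrt{m/(\mu|\cos\alpha|)}$, Eq. (1) becomes

$$\ddot\phi_i+\delta\dot\phi_i=G(\phi_i),\qquad G(y)=\frac1N\sum_l\big[\sin(y-\phi_l)-b\cos(y-\phi_l)\big]-\rho\sin y,\tag{2}$$

where

$$\delta=\frac{\varepsilon}{\sqrt{m\mu|\cos\alpha|}},\qquad b=|\tan\alpha|=\kappa\delta,\qquad \rho=\gamma\delta^2,\qquad\gamma=\frac{mr}{\varepsilon^2}.$$

The pair $(\delta,\kappa)$ is a coordinate system for the repulsive part of the $(\alpha,\mu)$-plane. The values $m=r=1$, $\varepsilon=0.1$ of [6] give $\gamma=100$.

Let $P$ be the orthogonal projection onto the zero-sum vectors $\mathbf 1^\perp$. Write $\phi=\psi\mathbf 1+q$ with $q=P\phi$, and let $Z=N^{-1}\sum_le^{i\phi_l}$. Then

$$\ddot q=f(q)+\delta[\kappa F(q)-\dot q]+\delta^2g,\tag{3}$$

$$\ddot\psi=-\delta\big[\dot\psi+\kappa|Z|^2+\gamma\delta\operatorname{Im}Z\big],\tag{4}$$

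with

$$f_i=\frac1N\sum_l\sin(q_i-q_l),\quad F=P\Big(\frac1N\sum_l[1-\cos(q_i-q_l)]\Big)_i,\quad g=-\gamma P(\sin\phi_i)_i .$$

Here $f=-\nabla V$ with $V=\frac1{2N}\sum_{i,l}[\cos(q_i-q_l)-1]$, and we put $H=\frac12|\dot q|^2+V$. These functions are periodic under the lattice $\Lambda=2\pi P\mathbb Z^N$. Near zero, $V=-\frac12|q|^2+O(|q|^4)$ and $F=O(|q|^2)$. For $\gamma\delta<1$, the band $|\dot\psi|\le\kappa+1$ is forward invariant.

For a nonempty proper subset $A\subset\{1,\dots,N\}$, set

$$p_A=|A|/N,\qquad\sigma_A=1-2p_A,\qquad e_A=\mathbf 1_A-p_A\mathbf 1,$$

so that $\langle e_A,e_B\rangle=|A\cap B|-|A||B|/N$. The cluster manifold $M_A=\{q=\theta e_A,\ \dot q=\dot\theta e_A\}$ is invariant. On it, $f=\sin\theta\,e_A$ and $F=\sigma_A(1-\cos\theta)e_A$, and

$$\ddot\theta+\delta\dot\theta=\sin\theta+b\sigma_A(1-\cos\theta)-2\rho\sin\tfrac\theta2\,\cos\big(\psi+\tfrac12\sigma_A\theta\big).\tag{5}$$

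A *chimera* in $M_A$ is a nonempty compact invariant subset on which $\liminf_{t\to\infty}\theta(t)/t>0$. Its two clusters therefore have different mean frequencies.

Any difference $x=\phi_i-\phi_j$ satisfies exactly

$$\ddot x+\delta\dot x=a(t)x,\qquad a=G'(\xi),\tag{6}$$

with $\xi$ between $\phi_i$ and $\phi_j$. Along $M_A$, the $N-2$ transversal variational equations have the same form.

At $\delta=b=\rho=0$, each $M_A$ contains the loop $q=\Theta(t)e_A$, where

$$\Theta=4\arctan e^t,\qquad\dot\Theta=2\operatorname{sech}t,\qquad\cos\Theta=1-2\operatorname{sech}^2t.$$

We call a passage close to this loop a *slip of $A$*. The *code* of a trajectory is its sequence of slips.

The matrix $Df(\Theta e_A)$ acts as the scalar $1-2c\operatorname{sech}^2t$ on three orthogonal subspaces. We have $c=1$ on $\mathbb Re_A$, $c=1-p_A$ on zero-sum vectors supported in $A$, and $c=p_A$ on zero-sum vectors supported outside $A$.

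**Lemma 1.** *For $0\le c<1$, the equation $\ddot x=(1-2c\operatorname{sech}^2t)x$ has no nonzero bounded solution on $\mathbb R$. For $c=1$, every solution bounded on a half-line is a multiple of $\operatorname{sech}t$.*

*Proof.* A bounded solution decays exponentially. Multiplying by $x$ and integrating by parts gives

$$\int\big[(\dot x+x\tanh t)^2+2(1-c)x^2\operatorname{sech}^2t\big]dt=0,$$

so $x=0$. For $c=1$, $\operatorname{sech}t$ is a solution, and every independent solution is unbounded at both ends. ∎

From now on we fix $N\ge3$ and $1\le k<N/2$. The $\binom Nk$ sets of size $k$ label the *replicas*. We write

$$\sigma=1-\frac{2k}N,\qquad d=\frac{k(N-k)}N,\qquad\kappa_k=\frac4{\pi\sigma}.$$

At strong coupling, the curve $\kappa=\kappa_k$ is

$$\pi-\alpha\simeq\frac{4N\varepsilon}{\pi(N-2k)\sqrt{m\mu}}.$$

For the minimal network of [6] this reads $\pi-\alpha\simeq1.2/(\pi\sqrt\mu)$.

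## III. Heteroclinic Scenario

In the first scenario the chimeras are stable inside their manifolds and unstable across them, as after the blowout in [6].

**Theorem 1.** *For every $\gamma\ge0$ there are $\eta,C,\delta_0>0$ such that the following holds whenever $\delta<\delta_0$ and*

$$C\delta\ln(1/\delta)\le\kappa-\kappa_k\le\eta.\tag{7}$$

*(i) For each replica $A$, there is a chimera $\mathcal C_A$ that attracts a neighborhood in $M_A$. Along each of its trajectories, every transversal equation has an exponentially growing solution.*

*(ii) Let $(B_j)_{j\in\mathbb Z}$ be any replicas with $B_{j+1}\ne B_j$, and let $\ell_j\ge C/(\kappa-\kappa_k)$ be any integers. Some trajectory has the code*

$$\dots,\ \underbrace{B_j,\dots,B_j}_{\ell_j},\ B_j\cup B_{j+1},\ \underbrace{B_{j+1},\dots,B_{j+1}}_{\ell_{j+1}},\ \dots$$

*The code may also begin or end with an infinite block.*

*(iii) For each $\zeta>0$ there is $n_\zeta$, independent of the code, such that this trajectory is within $\zeta$ of $\mathcal C_{B_j}$ during the $j$th block, except for its first and last $n_\zeta$ slips. In particular, every ordered pair of these chimeras is joined by a heteroclinic trajectory.*

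*(iv) The switching trajectories lie in a compact invariant set of positive topological entropy.*

We call the slip of $B_j\cup B_{j+1}$ a *bridge*. For $N=3$, it is a single slip of the third pendulum in the reverse direction.

Define $T>1$ and $E_*$ by

$$\pi\sigma(\kappa-\kappa_k)=16Te^{-T},\qquad E_*=32d\,e^{-T}.\tag{8}$$

Taking $\eta$ small makes $T$ as large as we wish. Since $Te^{-T}$ decreases, taking $C$ large and then $\delta_0$ small makes $\delta e^T$ as small as we wish. All constants in $O(\cdot)$ below depend only on $N$ and $\gamma$.

We need the following fact, proved in Appendix A.

**Lemma 2.** *Fix $0<c<1$. Suppose the gaps of a sequence $(t_n)_{n\in\mathbb Z}$ are bounded above and sufficiently large. Suppose also that $\delta$ and $\sup_t|a(t)-1+2c\sum_n\operatorname{sech}^2(t-t_n)|$ are sufficiently small. Both thresholds depend only on $c$. Then Eq. (6) has no nonzero bounded solution, and it has an exponentially growing one.*

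### A. The chimeras

On $M_A$ we have $H=dh$ with $h=\frac12\dot\theta^2+\cos\theta-1$. Put $Y=H/E_*$, and start at $\theta=0$ with $\dot\theta>0$ and $|Y-1|\le\frac12$. As long as $h>0$, Eq. (5) gives

$$\frac{dh}{d\theta}=\delta\big[\kappa\sigma(1-\cos\theta)-\dot\theta+O(\delta)\big].$$

Thus $Y$ changes by only $O(\delta e^T)$, and a full turn is completed in time $T+O(1)$. We use the elliptic integral expansion

$$\int_0^{2\pi}\sqrt{2h+4\sin^2(\theta/2)}\,d\theta=8+h\ln(1/h)+O(h).$$

Together with Eq. (8), it shows that after one turn

$$Y'-Y=\delta T\big[1-Y+O(1/T)+O(\delta e^T)\big].$$

The return map therefore sends the compact set

$$U=\{\theta=0,\ \dot\theta>0,\ |Y-1|\le\tfrac12,\ |\dot\psi|\le\kappa+1\}$$

into its interior. Let $\mathcal C_A$ be the union of the trajectories through the maximal invariant subset of $U$. It is a chimera and attracts a neighborhood in $M_A$.

Let $t_n$ be the times at which $\theta=\pi$ modulo $2\pi$. Since $h$ is uniformly small, $\cos\theta$ is uniformly close to $1-2\sum_n\operatorname{sech}^2(t-t_n)$. Lemma 2, with $c=p_A$ or $c=1-p_A$, proves (i).

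### B. Chains of slips

Take a finite piece $A_0,\dots,A_L$ of a code from (ii), and write $e_n=e_{A_n}$. For replicas $A,B$ we have

$$\langle e_A,e_{A\cup B}\rangle=k(N-|A\cup B|)/N,\qquad|A\cup B|\le2k<N.$$

Hence consecutive slips satisfy

$$\frac1{N-1}\le\frac{\langle e_{n-1},e_n\rangle}d\le1.\tag{9}$$

This positivity is the purpose of the bridges.

Put $K=\ln 2N$ and choose trial gaps $T_1,\dots,T_L\in[T-K,T+K]$. Set

$$t_0=0,\qquad t_n=t_{n-1}+T_n,\qquad s_n=t_n-T_n/2,\qquad\bar q=\sum_{n=0}^L\Theta(t-t_n)e_n.$$

We look for $q=\bar q+u$, where $u$ is continuous, is $C^2$ on each $[t_{n-1},t_n]$, and satisfies

$$u(t_0)=u(t_L)=0,\qquad\langle u(t_n),e_n\rangle=0,\qquad\dot u(t_n^+)-\dot u(t_n^-)\in\mathbb Re_n\quad(0<n<L).\tag{10}$$

Let $\|u\|=\sup|u|+\sup|\dot u|$. The next lemma is also proved in Appendix A.

**Lemma 3.** *If all gaps are sufficiently large, then for every piecewise continuous $R$ the problem $\ddot u-Df(\bar q)u=R$ with conditions (10) has a unique solution. It satisfies $\|u\|\le C_0\sup|R|$. The gap threshold and $C_0$ depend only on $N$.*

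For the times closest to $t_n$, write $\tau=t-t_n$ and $\bar q=\Theta(\tau)e_n+v$ modulo $\Lambda$. The tails of the other slips obey

$$|v|+|\dot v|=O(e^{|\tau|-T}),\qquad\ddot v=v+O(e^{-3T/2}).$$

Since $Df(\Theta e_n)-\mathrm{Id}=O(e^{-2|\tau|})$, it follows that $f(\bar q)-\ddot{\bar q}=O(e^{-T})$.

Now regard $g$ in Eq. (3) as a given continuous function of time with $|g|\le\gamma\sqrt N$. On each piece, Eq. (3) is

$$\ddot u-Df(\bar q)u=[f(\bar q)-\ddot{\bar q}]+[f(\bar q+u)-f(\bar q)-Df(\bar q)u]+\delta[\kappa F(q)-\dot q]+\delta^2g.$$

By Lemma 3 and $\delta\le e^{-T}$, this is a contraction problem on a ball $\|u\|=O(e^{-T})$. Its solution depends continuously on the gaps and on $g$, as one sees by rescaling each piece to unit length.

We need two energy estimates. At the midpoint $s_n$, modulo $\Lambda$,

$$q=4e^{-T_n/2}(e_n-e_{n-1})+O(e^{-T}),\qquad\dot q=4e^{-T_n/2}(e_n+e_{n-1})+O(e^{-T}).$$

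The energy $E_n=H(s_n)$ is therefore

$$E_n=32e^{-T_n}\langle e_{n-1},e_n\rangle+O(e^{-3T/2}).\tag{11}$$

The work done during the $n$th slip, $0<n<L$, is

$$W_n=\int_{s_n}^{s_{n+1}}\big\langle\dot q,\ \delta[\kappa F(q)-\dot q]+\delta^2g\big\rangle dt.$$

On this interval $\int|\dot q|=O(1)$, so the term with $g$ is $O(\delta^2)$. Also $F(q)=F(\Theta e_n)+O(e^{-T})$ and $F(\Theta e_n)=O(e^{-2|\tau|})$, which gives

$$\int\langle\dot q,F(q)\rangle dt=2\pi\sigma_{A_n}|e_n|^2+O(e^{-T}).$$

In $\int|\dot q|^2$, the central slip contributes $8|e_n|^2+O(e^{-T})$. On $[t_n,s_{n+1}]$,

$$\dot\Theta(t-t_n)\,\dot\Theta(t-t_{n+1})=16e^{-T_{n+1}}\big(1+O(e^{-2\tau})\big).$$

By Eq. (11), the cross term with the next slip is thus

$$16\langle e_n,e_{n+1}\rangle T_{n+1}e^{-T_{n+1}}+O(e^{-T})=\tfrac T2E_{n+1}+O(e^{-T}).$$

The previous slip contributes $\frac T2E_n+O(e^{-T})$ in the same way, and all other terms are $O(e^{-T})$. Altogether,

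$$W_n=\delta\Big[(2\pi\sigma_{A_n}\kappa-8)|e_n|^2-\tfrac T2(E_n+E_{n+1})+O(e^{-T})\Big].\tag{12}$$

### C. Removing the jumps

We now determine the gaps and $g$ together. Put $\hat E_1=E_*$, and let $\hat E_{n+1}$ be the point of $[E_*/2,3E_*/2]$ nearest to $E_n+W_n$. Define new gaps

$$T_n'=T_n+\ln(E_n/\hat E_n).$$

By Eqs. (9) and (11),

$$e^{T_n'-T}=\frac{E_*}{\hat E_n}\Big(\frac{\langle e_{n-1},e_n\rangle}d+O(e^{-T/2})\Big)\in\Big[\frac1{2N},2N\Big],$$

so $|T_n'-T|\le K$.

Next, solve Eq. (4) for the given $q$ with $\psi(0)=\dot\psi(0)=0$. Define $g'=-\gamma P(\sin(\psi+q_i))_i$, and continue it as a constant up to time $L(T+K)$. Then $|g'|\le\gamma\sqrt N$, and $g'$ has a uniform Lipschitz bound.

The map $((T_n),g)\mapsto((T_n'),g')$ is a continuous compact self-map of a closed convex subset of $\mathbb R^L\times C([0,L(T+K)],\mathbf 1^\perp)$. Schauder's theorem gives a fixed point. There $E_n=\hat E_n$, and $g$ is the true gravity term.

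We show that the truncation in $\hat E_n$ is inactive. Let $Y_n=E_n/E_*$. Equation (12) gives

$$|Y_{n+1}-Y_n|\le|W_n|/E_*\le\beta:=C_1\delta e^T$$

for some $C_1=C_1(N,\gamma)$, and we may assume $\beta\le1/16$. If slip $n$ is not a bridge, then $(2\pi\sigma\kappa-8)d=TE_*$ by Eq. (8). Hence

$$W_n/E_*=\delta T(1-Y_n+\epsilon_n),\qquad\epsilon_n=O(1/T)+O(\beta),$$

and we may assume $|\epsilon_n|\le1/16$.

Put $z_n=\max(|Y_n-1|-\frac1{16},0)$, so that $z_1=0$. Truncation does not increase the distance to $E_*$. Therefore

$$z_{n+1}\le z_n+\beta\ \text{ at a bridge},\qquad z_{n+1}\le(1-\delta T)z_n\ \text{ otherwise}.$$

Bridges are separated by at least $\ell=\lceil C/(\kappa-\kappa_k)\rceil$ slips, so

$$z_n\le\frac\beta{1-(1-\delta T)^\ell}\le\beta+\frac{C_1e^T}{T\ell}\le\frac18.$$

The last step holds for large $C$, because $e^T/T=16/[\pi\sigma(\kappa-\kappa_k)]$. Thus $|Y_n-1|\le3/16$, no truncation occurs, and

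$$E_{n+1}=E_n+W_n.$$

The integrand of $W_n$ equals $\dot H$ on each piece. Hence $H$, and with it $|\dot q|$, is continuous at $t_n$. The jump of $\dot q$ is parallel to $e_n$, and both one-sided velocities are close to $2e_n$. The jump must therefore vanish, and $\phi=\psi\mathbf 1+q$ solves Eq. (2).

All bounds are independent of $L$. Apply the construction to $A_{-L},\dots,A_L$, place the slip $A_0$ at time zero, and take a convergent subsequence of the states and the gaps as $L\to\infty$. This proves (ii).

### D. Laminar phases and entropy

Suppose (iii) fails. Then there are points at distance at least $\zeta$ from some $\mathcal C_A$, lying ever deeper inside blocks of $A$. A subsequence converges to a point on a complete trajectory with constant code $A$.

On this trajectory, the differences within each cluster are $O(e^{-T})$ modulo $2\pi$. They satisfy Eq. (6) under the hypotheses of Lemma 2, so they vanish, and the trajectory lies in $M_A$. It also has $|\dot\psi|\le\kappa+1$ and $|Y-1|\le\frac3{16}+O(\delta e^T)<\frac12$ at all times. Hence it lies in $\mathcal C_A$, a contradiction.

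For (iv), take all $\ell_j=\ell$. There are $\binom Nk-1\ge2$ choices at each switch, and switches are at most $(\ell+1)(T+K)$ apart in time. Different codes give uniformly separated trajectories, because the slips are separated in time and the velocity $\dot q\approx2e_A$ identifies each one. The closure of these trajectories is compact and invariant, and it has

$$h_{\rm top}\ge\frac{\ln\big(\binom Nk-1\big)}{(\ell+1)(T+K)}>0.$$

This completes the proof of Theorem 1. ∎

Part (ii) used only the bounds on $g$ and $\dot\psi$. It therefore remains true for pendula with fixed unequal $r_i$ and $w_i$.

## IV. Homoclinic Tangle Scenario

Closer to the curve $\kappa=\kappa_k$, gravity makes the chimeras themselves chaotic.

A *switching horseshoe* is a compact hyperbolic set with $N-1$ unstable directions and the following two properties:

- The flow on it is a suspension of the full shift on the $2\binom Nk$ symbols $(A,i)$, where $A$ is a replica and $i\in\{0,1\}$. The symbol $(A,i)$ means one slip of $A$, followed by $n_0+i$ turns near the synchronous rotation, for a fixed $n_0$.
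- The sequences with constant $A$ form a chimera in $M_A$.

These chimeras have positive entropy, and for $N=3$ they have two positive Lyapunov exponents. They are heteroclinically connected, and they are visited in any order for any numbers of slips. The hyperbolic set and its coding persist under $C^1$-small perturbations.

**Theorem 2.** *The amplitude*

$$\mathcal I=\int_{\mathbb R}\operatorname{sech}^2t\,\cos(\kappa_kt-\sigma\operatorname{gd}t)\,dt,\qquad\operatorname{gd}t=\tfrac12(\Theta-\pi),$$

*is positive. For every $\gamma>0$ and $0<c_0<1$, system (1) has a switching horseshoe whenever $\delta$ is sufficiently small and*

$$|\kappa-\kappa_k|\le\frac{2c_0\gamma\mathcal I}{\pi\sigma}\,\delta.\tag{13}$$

*Proof.* Positivity is proved in Appendix B.

*The synchronous rotation.* On the cylinder $q=\dot q=0$, the velocity $\Omega=\dot\psi$ satisfies

$$\dot\Omega=-\delta(\Omega+\kappa+\gamma\delta\sin\psi).$$

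Every trajectory enters the band $|\Omega+\kappa|\le2\gamma\delta$, where the return map in $\psi$ is a contraction. So the cylinder contains a globally attracting cycle $\mathcal R$. It is a graph $\Omega=-\kappa+O(\delta)$ of slope $O(\delta^2)$.

Transversally to the cylinder, the linearization consists of $N-1$ copies of $\ddot x+\delta\dot x=(1-\rho\cos\psi)x$. Thus $\mathcal R$ is hyperbolic with $N-1$ unstable directions.

*Splitting inside $M_A$.* Treat $(\delta,b,\rho)$ as independent small parameters. Only the band $|\Omega|\le\kappa_k+2$ matters, so we may modify the equations for $(\psi,\Omega)$ outside it to make the cylinder compact.

At zero parameters the flow on the cylinder is a shear, and the normal exponents are $\pm1$. By normal hyperbolicity [17], its stable and unstable manifolds and their fibers depend on the base point and the parameters with any prescribed finite smoothness. In the section $\theta=\pi$, the two manifolds are graphs $\dot\theta=v_u(\psi,\Omega)$ and $\dot\theta=v_s(\psi,\Omega)$. Let

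$$\Delta=\tfrac12(v_u^2-v_s^2).$$

For $\rho=0$, Eq. (5) decouples from $\psi$. The reversal $\theta(t)\mapsto2\pi-\theta(-t)$ then shows that $\Delta$ is odd in $(\delta,b)$. The first derivatives of $\Delta$ at zero are the Melnikov integrals of $\dot\Theta$ against the perturbing terms of Eq. (5). These are $-8$ for $\delta$ and $2\pi\sigma$ for $b$. For $\rho$, since $\sin(\Theta/2)=\operatorname{sech}t$, the integral is

$$-4\cos\big(\psi+\tfrac{\pi\sigma}2\big)\int\operatorname{sech}^2t\,\cos(\Omega t+\sigma\operatorname{gd}t)\,dt.$$

Hence $\Delta$ equals $2\pi\sigma b-8\delta$, plus $\rho$ times this expression, plus a remainder. In the $C^1$ norm, the remainder is $O\big(|\delta|^3+|b|^3+|\rho|(|\delta|+|b|+|\rho|)\big)$.

Now substitute $b=\kappa\delta$ and $\rho=\gamma\delta^2$. The manifold $W^u(\mathcal R)$ is the union of the unstable fibers over $\mathcal R$. It therefore meets the section in a curve $\Omega=-\kappa_k+O(\delta)$, with the error measured in $C^1$. Along this curve,

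$$\delta^{-2}\Delta=2\pi\sigma\frac{\kappa-\kappa_k}\delta-4\gamma\mathcal I\cos\big(\psi+\tfrac{\pi\sigma}2\big)+O(\delta)\quad\text{in }C^1.$$

Under condition (13), this function has a simple zero. Since $\mathcal R$ attracts the cylinder, the stable manifold of the cylinder is $W^s(\mathcal R)$. The zero thus gives a homoclinic orbit to $\mathcal R$ that is transverse within $M_A$.

*Transversality in the full network.* Along this orbit, the variational equation splits into its part tangent to $M_A$ and $N-2$ equations of the form (6). As $\delta\to0$, their coefficients tend uniformly to $1-2c\operatorname{sech}^2t$, with $c=p_A$ or $c=1-p_A$.

By Lemma 1, the limit equations have exponential dichotomies on $\mathbb R$. Such dichotomies persist under uniformly small perturbations [18]. The stable and unstable lines of each transversal equation are therefore complementary, and the homoclinic orbit is transverse in the whole phase space.

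*Coding.* Symmetry gives one such orbit for each replica. We use the standard consequence of the homoclinic and shadowing theorems [19]. Suppose a hyperbolic cycle has finitely many transverse homoclinic orbits. Then there is $n_0$ such that every sequence of these orbits, separated by prescribed numbers $n_j\ge n_0$ of turns near the cycle, is shadowed by exactly one trajectory. This trajectory depends continuously on the sequence, and all such trajectories lie in a hyperbolic set.

Take $n_j\in\{n_0,n_0+1\}$. The same theorem applies inside $M_A$, so by uniqueness the sequences with constant $A$ give trajectories in $M_A$. Along them $\theta$ gains $2\pi$ at bounded time intervals, so they form a chimera. ∎

## V. Weak-Gravity Scenario

The tangle is not confined to phase-shifts near $\pi$.

**Theorem 3.** *There is a set $\mathcal E\subset(\pi/2,\pi)$, with no accumulation point in $(\pi/2,\pi]$, for which the following holds. For every repulsive $\alpha\notin\mathcal E$ and all sufficiently small $\gamma>0$, system (1) has a switching horseshoe for an open interval of couplings $\mu$.*

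*Proof.* For $\rho=0$, put $B=b\sigma$. The right side of Eq. (5) is

$$B+\sqrt{1+B^2}\,\sin(\theta-\arctan B).$$

This describes a pendulum with subcritical torque. For each $b>0$ there is exactly one damping $\delta_b>0$ at which it has a connection $\theta_b$ from $0$ to $2\pi$ [20]. Normalize $\theta_b(0)=\pi$.

Let $\Delta$ be the splitting defined in Sec. IV. A small forcing $Q(t)$ changes it, to first order, by $\int e^{\delta_bt}\dot\theta_bQ\,dt$. In particular,

$$\partial_\delta\Delta=-\int e^{\delta_bt}\dot\theta_b^2\,dt\ne0.$$

By the analytic implicit function theorem, $\delta_b$ and $\theta_b$ are analytic in $b$ on $[0,\infty)$. At $b=0$ we have $\theta_0=\Theta$, and $b/\delta_b$ extends analytically with value $\kappa_k$.

For $b>0$, the cycle $\mathcal R=\{q=\dot q=0,\ \dot\psi=-b/\delta_b\}$ is hyperbolic. Its homoclinic orbits in $M_A$ have $\psi=\psi_0+\Psi_b(t)$. By Eq. (4), $\Psi_b(0)=0$ and

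$$\dot\Psi_b=-\frac b{\delta_b}+\frac{2bd}N\int_{-\infty}^te^{-\delta_b(t-s)}\big(1-\cos\theta_b(s)\big)\,ds.$$

For fixed $b$, the splitting along $W^u(\mathcal R)$ is, in the $C^1$ norm with respect to $\psi_0$,

$$\Delta=-(\delta-\delta_b)\int e^{\delta_bt}\dot\theta_b^2\,dt-2\rho\operatorname{Re}\big[e^{i\psi_0}\mathcal J(b)\big]+O\big((\delta-\delta_b)^2+\rho^2\big),\tag{14}$$

where

$$\mathcal J(b)=\int e^{\delta_bt}\,\dot\theta_b\,\sin\tfrac{\theta_b}2\;e^{i(\Psi_b+\sigma\theta_b/2)}\,dt.$$

The integrand decays exponentially, uniformly for $b$ in a small complex neighborhood of any point of $[0,\infty)$. Hence $\mathcal J$ is analytic. Moreover, $\mathcal J(0)=2e^{i\pi\sigma/2}\mathcal I\ne0$.

For each transversal equation (6) along $\theta_b$, take the Wronskian at $t=0$ of the solutions that decay at $-\infty$ and at $+\infty$. Normalized by their exponential asymptotics, these solutions depend analytically on $b$. By Lemma 1, the Wronskians do not vanish at $b=0$.

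The zeros of $\mathcal J$ and of the Wronskians thus form a discrete closed subset of $[0,\infty)$. Let $\mathcal E$ be the corresponding set of phase-shifts.

Outside $\mathcal E$, Eq. (14) with $\rho=\gamma\delta^2$ has a simple zero whenever $\gamma$ is small and $|\delta-\delta_b|$ is less than a small multiple of $\gamma$. This is an interval of $\mu$. The transversal dichotomies persist, and the coding step of Sec. IV completes the proof. ∎

The exceptional set allows for tangencies such as the one found numerically in [8] at $\alpha\approx1.7011$.

## VI. Conclusion and Discussion

Chaotic switching, observed in [6] for three pendula, has been proved here for every $N\ge3$ and every pair of unequal cluster sizes. The visiting order of the replicas is unrestricted, and all sufficiently long dwell times, counted in slips, occur.

Theorems 1 and 2 apply to the values $m=r=1$, $\varepsilon=0.1$, $w=0$ of [6]. For every sufficiently large $\mu$, they give intervals of $\alpha$ with widths of order $\mu^{-1/2}$ and $\mu^{-1}$, respectively. Theorem 3 reaches across the repulsive range of $\alpha$ when $mr/\varepsilon^2$ is small. The switching requires no noise and survives small differences between the pendula.

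The results have two limits. First, the thresholds are not numerical, so they do not certify the moderate couplings simulated in [6], or the riddling and blowout bifurcations reported there. Second, the horseshoes are saddles, and we do not prove that the switching of Theorem 1 attracts. By continuity, each finite itinerary is followed by an open set of initial conditions, so the switching appears at least as a transient. Whether three pendula have a switching *attractor* is not settled here.

## Appendix A: linear estimates

*Proof of Lemma 2.* Choose $\nu\in(0,1)$ with $\nu(\nu+1)=2c$. Put

$$S_n=\operatorname{sech}^2(t-t_n),\qquad\chi_n=S_n^{\nu/2},\qquad\chi=\sum_n\chi_n.$$

Then $\ddot\chi_n=(\nu^2-2cS_n)\chi_n$ and $|\dot\chi|\le\chi$. The function $\chi$ is bounded above and away from zero. Below, $o(1)$ is uniform in $t$ as the gaps grow and the two small quantities in the lemma tend to zero. We have

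$$a\chi-\ddot\chi-\delta\dot\chi=(1-\nu^2+o(1))\chi-2c\sum_{n\ne l}S_n\chi_l.$$

Let $t_j$ be the center nearest to $t$. The terms with $n\ne j$ total at most $\chi\sum_{n\ne j}S_n=o(1)\chi$. The terms with $n=j$ total at most $\chi_j\sum_{l\ne j}\chi_l=o(1)\chi$. Hence $y=x/\chi$ satisfies

$$\ddot y+a_1\dot y=a_0y,\qquad|a_1|\le3,\qquad a_0\ge\tfrac12(1-\nu^2).$$

Choose $\lambda>0$ with $\lambda^2+3\lambda<\frac12(1-\nu^2)$. The ratio $z=\dot y/y$ obeys $\dot z=a_0-a_1z-z^2$, and the right side has a positive lower bound for $0\le z\le\lambda$. So a solution with $y>0$ and $\dot y\ge0$ at some time eventually has $z\ge\lambda$ and grows exponentially.

Every nonzero solution meets this condition after a possible change of sign and reversal of time. Both operations preserve the bounds on $a_0$ and $a_1$. No nonzero solution is therefore bounded. ∎

*Proof of Lemma 3.* We first show that $\sup|u|\le C\sup|R|$. If not, there are chains whose minimal gaps tend to infinity, with $\sup|u|=1$ and $\sup|R|\to0$. On each piece $\ddot u$ is uniformly bounded, and hence so is $\dot u$. Take points where $|u|=1$ and pass to a subsequence.

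If the distance from these points to the centers $t_n$ diverges, the limit is a nonzero bounded solution of $\ddot u=u$ on $\mathbb R$. This is impossible.

Otherwise, translate the nearest center to zero. Along a further subsequence its set $A$ is fixed. The limit is a nonzero bounded solution of $\ddot u=Df(\Theta e_A)u$, either on both half-lines with the interior conditions (10), or on one half-line with $u(0)=0$.

Its component along $e_A$ vanishes at zero, so it vanishes identically by Lemma 1. Its transversal components are $C^1$ across zero, after odd reflection in the half-line case. They also vanish by Lemma 1, a contradiction.

The equation now bounds $\ddot u$, and interpolation bounds $\dot u$. Finally, the solutions on the $L$ pieces have $2(N-1)L$ free constants. Continuity and (10) impose the same number of linear conditions, so uniqueness implies existence. ∎

## Appendix B: positivity of the Melnikov amplitude

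We use the identities

$$e^{i\operatorname{gd}t}=(1+i\sinh t)\operatorname{sech}t,\qquad1+i\sinh t=2\cosh^2\big(\tfrac t2+\tfrac{i\pi}4\big).$$

They give

$$\mathcal I=2^{-\sigma}\int e^{i\kappa_kt}\operatorname{sech}^{2-\sigma}t\;\operatorname{sech}^{2\sigma}\big(\tfrac t2+\tfrac{i\pi}4\big)\,dt.$$

For $\nu>0$ and real $\omega$, the beta integral yields

$$\int e^{i\omega t}\operatorname{sech}^\nu t\,dt=\frac{2^{\nu-1}}{\Gamma(\nu)}\Big|\Gamma\Big(\frac{\nu+i\omega}2\Big)\Big|^2>0.$$

The function $\operatorname{sech}^{2\sigma}(z/2)$ is analytic for $|\operatorname{Im}z|<\pi$ and decays as $|\operatorname{Re}z|\to\infty$. Shifting its argument by $i\pi/2$ multiplies its Fourier transform by $e^{\pi\omega/2}$.

Both factors in the integral for $\mathcal I$ therefore have strictly positive Fourier transforms. The transform of their product is a positive multiple of the convolution of these transforms. Hence $\mathcal I>0$.
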